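\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf \noindent Proof.\ }}
\newcommand{\pfend}{\hfill$\square$\bigbreak}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{definition}[defn]{Definition}
\newtheorem{remark}[defn]{Remark}
\newtheorem{proposition}[defn]{Proposition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

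\title{Rational homology spheres and definite cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the correction term inequality of Ozsv\'ath and
Szab\'o, and with it of the obstruction of Owens and Strle to a rational
homology sphere bounding a definite four-manifold. The argument combines a rank
count with the blow-up formula, and computes Floer homology only for rational
homology spheres.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a smooth four-manifold whose intersection form is negative definite
and whose boundary $Y$ is a rational homology sphere. Ozsv\'ath and Szab\'o
attach to each \spinc\ structure $\ft$ on $Y$ a rational number $d(Y,\ft)$, the
correction term, and prove \cite[Theorem 9.6]{os4} that every
$\fs\in\spinc(X)$ satisfies
\begin{equation}
\label{eqn:main}
c_1(\fs)^2+b_2(X)\le 4d(Y,\fs|_Y).
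\end{equation}
Owens and Strle \cite[Theorem 2.2]{ows} turn this into a condition on a map
between finite groups, from which they obtain bounds on the four-ball genus of
links. Their theorem (Theorem \ref{thm:main} below) is equivalent to
(\ref{eqn:main}), and they prove it by quoting (\ref{eqn:main}). All of its
difficulty thus lies in that inequality. In this paper we give a simpler proof
of (\ref{eqn:main}), starting from the formal properties of Heegaard Floer
homology listed in Subsection \ref{subsec:floer}.

As in \cite{os4}, the task is to show that a definite cobordism induces a
nonzero map on $HF^\infty$ in every \spinc\ structure. Between rational
homology spheres such a map is either zero or invertible, so a composite is
nonzero exactly when its factors are. We are therefore free to enlarge a
cobordism before studying it, and we do so in two ways. Extra two-handles with
very negative framings cancel the one-handles and three-handles, which reduces
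the problem to a single two-handle. Blowing up then splits that cobordism into
two consecutive maps of a surgery sequence. A rank count finds some \spinc\
structures with nonzero maps, and the exceptional spheres of two successive
blow-ups carry the conclusion to all the others.

The proof in \cite[\S 9]{os4} instead follows $HF^\infty$ through the given
handle decomposition, whose levels may have $b_1>0$. It needs the notion of
standard $HF^\infty$, a rank bound from a spectral sequence with twisted
coefficients, the action of $H_1$, and separate treatments of two-handles which
do and do not change $b_1$. The later arguments of Levine--Ruberman \cite{lr}
and Behrens--Golla \cite{bg}, which prove more general statements, follow the
same plan. None of these tools is used here, nor is the vanishing theorem for
$b_2^+>0$, and the two-handle argument has no cases. We do rely on the
invariance of the cobordism maps under handle cancellation.

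Several of the ingredients are borrowed. The passage from $HF^\infty$ to
(\ref{eqn:main}), the removal of $b_1(X)$ by surgery and the use of the surgery
sequence for two-handles all come from \cite{os4}. The closest precedent for
Subsection \ref{subsec:two} is \cite[\S 2]{os6}, where the same sequence is
combined with the blow-up formula for plumbings. The rank count imitates the
usual one for $L$-spaces \cite[\S 2]{os7}. What we have not found in the
literature is the use of the two enlargements to obtain the general result.

One may also work in Seiberg--Witten theory, where the inequality originates
\cite{f} and the corresponding map is computed from reducible solutions
\cite{km}. To reach $d(Y,\ft)$ by that route, however, one needs the graded
isomorphism between monopole and Heegaard Floer homology, which is far harder
than (\ref{eqn:main}).

\section{Cobordisms between rational homology spheres}
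\label{sec:cobordisms}

In this section we fix terminology and state the results that we quote. All
manifolds are smooth, compact, connected and oriented.

\subsection{Definite cobordisms}
\label{subsec:definite}

\begin{definition}
A cobordism $W$ from $Y_0$ to $Y_1$ is {\em definite} if $Y_0$ and $Y_1$ are
rational homology spheres, $b_1(W)=0$, and the intersection form of $W$ is
negative definite (we allow $b_2(W)=0$). A definite cobordism given by
attaching one two-handle is {\em elementary}.
\end{definition}

Suppose that a cobordism between rational homology spheres is cut along a
rational homology sphere, $W=W_1\cup_NW_2$. By the Mayer--Vietoris sequence,
$H_1(W;\qq)$ and $H_2(W;\qq)$ are the direct sums of the groups of the two
pieces, and the latter sum is orthogonal. So $W$ is definite if and only if
$W_1$ and $W_2$ are.

Suppose next that $W$ is given by attaching two-handles along a framed link in
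a rational homology sphere $Y_0$. Then $b_1(W)=0$, and the form on $H_2(W;\qq)$
is the rational linking matrix $\Lambda$ of the link. If $\det\Lambda\ne0$,
then the other end $Y_1$ is a rational homology sphere and
\begin{equation}
\label{eqn:order}
|H_1(Y_1;\zz)|=|\det\Lambda|\cdot|H_1(Y_0;\zz)|.
\end{equation}
(Present $Y_0$ by integral surgery on a link in $S^3$; then $\Lambda$ is a
Schur complement in the linking matrix presenting $H_1(Y_1;\zz)$.) Moreover
every \spinc\ structure on either end extends over $W$, because
$H^3(W,Y_i;\zz)=0$. We refer to \cite{gs} for handle calculus.

\subsection{Floer homology}
\label{subsec:floer}

Floer homology has coefficients in $\ff=\zz/2$ unless $\zz$ is indicated. We
write $HF^+(Y)$ for the sum of the groups $HF^+(Y,\ft)$ over all $\ft$, and
$\pi\colon HF^\infty\to HF^+$ for the natural map. Every element of $HF^+$ is
killed by a power of $U$. In the following statements all three-manifolds are
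rational homology spheres.

\begin{itemize}
\item[(F1)] {\em Structure} (\cite[\S 4]{os1}, \cite[Theorem 10.1]{os2}).
We have $HF^\infty(Y,\ft;\zz)\cong\zz[U,U^{-1}]$, and so
$HF^\infty(Y,\ft)\cong\ff[U,U^{-1}]$. The image of $\pi$ in $HF^+(Y,\ft)$,
called the {\em tower} of $\ft$, is isomorphic to $\ff[U,U^{-1}]/U\ff[U]$ and
has finite codimension. The group $HF^+(S^3;\zz)$ vanishes in negative degrees.

\item[(F2)] {\em Cobordism maps} (\cite[Theorems 1.1 and 7.1]{os3}).
A handle decomposition of a cobordism $W$ from $Y_0$ to $Y_1$, together with
$\fs\in\spinc(W)$ and auxiliary choices, gives $U$-equivariant maps of the
integral complexes $CF^\infty$ and $CF^+$. These are compatible with $\pi$ and
homogeneous of degree
$$\frac{c_1(\fs)^2-2\chi(W)-3\sigma(W)}{4}.$$
Their reductions modulo 2 induce maps $F^\infty_{W,\fs}$ and $F^+_{W,\fs}$ on
homology which depend only on $(W,\fs)$. A product induces isomorphisms.

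\item[(F3)] {\em Composition} (\cite[Theorem 3.4]{os3}).
If $W=W_1\cup_NW_2$, then
$$F^\infty_{W,\fs}=F^\infty_{W_2,\fs|_{W_2}}\circ F^\infty_{W_1,\fs|_{W_1}}.$$
(The general formula has a single term here, since $H^1(N;\zz)=0$.)

\item[(F4)] {\em Blow-up} (\cite[Theorem 3.7]{os3}, with (F3)).
Let $\widehat W=W\#\cpbar$, with exceptional sphere $E$. Say that
$\hat\fs\in\spinc(\widehat W)$ {\em induces} $\fs\in\spinc(W)$ if the two agree
away from a neighbourhood of $E$. In that case
$$F^\infty_{\widehat W,\hat\fs}=U^{\ell(\ell+1)/2}F^\infty_{W,\fs},
\qquad\mbox{where }\ |\langle c_1(\hat\fs),[E]\rangle|=2\ell+1.$$

\item[(F5)] {\em Surgery sequence} (\cite[Theorem 9.12]{os2}; for the
description of the maps see \cite[\S 3]{os4} and \cite[\S 2]{os6}).
Let $A$ be the cobordism from $Y_0$ to $N$ given by a two-handle along a framed
knot $K$. Let $B$ be the cobordism from $N$ to $Y_1$ given by a further
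two-handle along a meridian of $K$, with framing $-1$. Then
$$HF^+(Y_0)\stackrel{f}{\longrightarrow}HF^+(N)
\stackrel{g}{\longrightarrow}HF^+(Y_1)$$
is exact at the middle term, where $f=\sum_{\fa}F^+_{A,\fa}$ and
$g=\sum_{\fb}F^+_{B,\fb}$. The sums run over all \spinc\ structures and are
finite on each element.
\end{itemize}

\noindent
For the naturality underlying (F2) and (F3), including independence of
basepoint paths, see \cite{jtz} and \cite[Theorems A--C, Corollary F]{z}. The
correction term $d(Y,\ft)$ is defined in \cite{os4} as the least degree of an
element of infinite order in the image of
$\pi\colon HF^\infty(Y,\ft;\zz)\to HF^+(Y,\ft;\zz)$.

\begin{definition}
A \spinc\ structure $\fs$ on a definite cobordism $W$ is {\em good} if
$F^\infty_{W,\fs}\ne0$. The cobordism is {\em good} if all of its \spinc\
structures are.
\end{definition}

\begin{lemma}
\label{lem:formal}
Let $W$ be a definite cobordism.
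\begin{itemize}
\item[(a)] If $W=W_1\cup_NW_2$ with $N$ a rational homology sphere, then a
\spinc\ structure on $W$ is good if and only if both of its restrictions are.
\item[(b)] A \spinc\ structure on $W\#\cpbar$ is good if and only if the one it
induces on $W$ is.
\end{itemize}
\end{lemma}

\proof
By (F1) and (F2), each map $F^\infty$ is a homogeneous homomorphism between
free $\ff[U,U^{-1}]$-modules of rank one, so it is zero or invertible. Now
apply (F3) and (F4).
\pfend

\section{Handle attachments}
\label{sec:handles}

Here we show that every definite cobordism is good. We treat elementary
cobordisms in \ref{subsec:two} and reduce the general case to them in
\ref{subsec:onethree}.

\subsection{A single two-handle}
\label{subsec:two}

Let $W$ be an elementary cobordism from $Y_0$ to $Y_1$. Its attaching circle
$K$ has rational self-linking number $-r$ for some $r>0$. Let $A(W)$ be the
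cobordism from $Y_0$ to a three-manifold $N$ given by a two-handle along $K$,
with the framing lowered by one. Let $B(W)$ be given by a further two-handle
along a meridian of $K$, with framing $-1$. Blowing down the meridian restores
the original framing. Hence $B(W)$ ends at $Y_1$, and
$$\widehat W=W\#\cpbar=A(W)\cup_NB(W).$$
Put $h_i=|H_1(Y_i;\zz)|$. By (\ref{eqn:order}) we have $h_1=rh_0$ and
\begin{equation}
\label{eqn:sum}
|H_1(N;\zz)|=(1+r)h_0=h_0+h_1.
\end{equation}
In particular $N$ is a rational homology sphere. Since $\widehat W$ is
definite, $A(W)$ and $B(W)$ are again elementary cobordisms.

\begin{lemma}
\label{lem:match}
Let $\fs\in\spinc(W)$. If $\fa\in\spinc(A(W))$ agrees with $\fs$ on $Y_0$, then
some \spinc\ structure on $\widehat W$ induces $\fs$ and restricts to $\fa$.
The same holds for any $\fb\in\spinc(B(W))$ which agrees with $\fs$ on $Y_1$.
\end{lemma}

\proof
The exceptional sphere $E$ consists of the core of the second handle and a
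meridian disk of $K$, pushed into the interior. It meets the core of the first
handle (extended down to $Y_0$) transversely in one point, and likewise the
cocore of the second handle. The Poincar\'e dual
$e\in H^2(\widehat W,\partial\widehat W;\zz)$ of $E$ therefore restricts to a
generator of each of the infinite cyclic groups
$$H^2(A(W),Y_0;\zz)\qquad\mbox{and}\qquad H^2(B(W),Y_1;\zz).$$
Choose any $\hat\fs$ inducing $\fs$. Then $\hat\fs+ne$ induces $\fs$ for every
integer $n$. As $n$ varies, its restriction to $A(W)$ runs through all
extensions of $\fs|_{Y_0}$, and its restriction to $B(W)$ runs through all
extensions of $\fs|_{Y_1}$.
\pfend

\begin{lemma}
\label{lem:count}
Every \spinc\ structure on $Y_0$ has a good extension to $A(W)$, and every
\spinc\ structure on $Y_1$ has a good extension to $B(W)$.
\end{lemma}

\proof
If every element of an $\ff[U]$-module $M$ is killed by a power of $U$, let
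$\rk M$ be the rank of the $\ff[[U]]$-module $\mathrm{Hom}_{\ff}(M,\ff)$. This
is additive in short exact sequences. A tower has rank one and a
finite-dimensional module has rank zero. By (F1) and (\ref{eqn:sum}), the three
modules in (F5) thus have ranks $h_0$, $h_0+h_1$ and $h_1$. Exactness gives
$$\rk(\im f)+\rk(\im g)=h_0+h_1.$$
The two terms on the left are at most $h_0$ and $h_1$ respectively, so equality
holds in both. Hence $\ker f$ and $\coker g$ have rank zero.

If $\ft\in\spinc(Y_0)$ had no good extension to $A(W)$, then $f$ would kill the
tower of $\ft$, because $F^+\circ\pi=\pi\circ F^\infty$. This would give
$\rk(\ker f)\ge1$. If $\ft\in\spinc(Y_1)$ had no good extension to $B(W)$, then
the component of $g$ in $HF^+(Y_1,\ft)$ would kill every tower of $N$. Its
image would be finite-dimensional, giving $\rk(\coker g)\ge1$.
\pfend

\begin{proposition}
\label{prop:elementary}
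Every elementary cobordism is good.
\end{proposition}

\proof
We first prove two implications, valid for every elementary cobordism $W$.

\medskip
\noindent(i) {\em If $B(W)$ is good, then $W$ is good.}

Let $\fs\in\spinc(W)$. Lemma \ref{lem:count} provides a good $\fa$ on $A(W)$
which agrees with $\fs$ on $Y_0$. Lemma \ref{lem:match} provides $\hat\fs$
inducing $\fs$ and restricting to $\fa$. The restriction of $\hat\fs$ to $B(W)$
is good by hypothesis. By Lemma \ref{lem:formal}, $\hat\fs$ is good, and hence
so is $\fs$.

\medskip
\noindent(ii) {\em If every \spinc\ structure on the outgoing end of $W$ has a
good extension to $W$, then $B(W)$ is good.}

Let $\fb\in\spinc(B(W))$, and choose a good $\fs$ on $W$ which agrees with
$\fb$ on $Y_1$. Lemma \ref{lem:match} provides $\hat\fs$ inducing $\fs$ and
restricting to $\fb$. By Lemma \ref{lem:formal}, $\hat\fs$ is good, and hence
so is $\fb$.

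\medskip
Now let $W$ be any elementary cobordism. By Lemma \ref{lem:count}, the
elementary cobordism $B(W)$ satisfies the hypothesis of (ii), so $B(B(W))$ is
good. Applying (i) twice shows that $B(W)$, and then $W$, is good.
\pfend

\subsection{One-handles and three-handles}
\label{subsec:onethree}

The next lemma is purely topological.

\begin{lemma}
\label{lem:cancel}
Let $W$ be a definite cobordism from $Y_0$ to $Y_1$ built from one-handles and
two-handles. There is a definite cobordism $V$, given by attaching two-handles
to $Y_1$, such that $W\cup V$ can be built from two-handles alone.
\end{lemma}

\proof
Attach the $k$ one-handles first. In the resulting level $Y_0\#k(S^1\times S^2)$
choose disjoint circles $c_1,\ldots,c_k$, where $c_i$ crosses the belt sphere of
the $i$th one-handle once and misses the other belt spheres. By general
position we may take them disjoint from the attaching regions of the
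two-handles, so that they also form a link in $Y_1$.

Frame this link, and let $\Lambda$ be its rational linking matrix in $Y_1$.
Lowering every framing by $n$ replaces $\Lambda$ by $\Lambda-nI$, which is
negative definite for large $n$. Let $V$ be given by two-handles with these
framings; it is definite by Subsection \ref{subsec:definite}. In $W\cup V$ the
new handles may be attached directly after the one-handles, which they cancel.
\pfend

\begin{proposition}
\label{prop:good}
Every definite cobordism is good.
\end{proposition}

\proof
Suppose first that $W$ is built from two-handles alone. Every principal
submatrix of its linking matrix is negative definite, so if the handles are
attached one at a time then each level is a rational homology sphere. Thus $W$
is a product or a composite of elementary cobordisms, and it is good by
Proposition \ref{prop:elementary} and Lemma \ref{lem:formal}(a).

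Suppose next that $W$ is built from one-handles and two-handles, and take $V$
from Lemma \ref{lem:cancel}. The cobordism $W\cup V$ is definite, so it is good
by the first case. Every \spinc\ structure on $W$ extends over $V$, and is
therefore good by Lemma \ref{lem:formal}(a). If instead $W$ is built from
two-handles and three-handles, apply Lemma \ref{lem:cancel} to the same oriented
manifold regarded as a cobordism from $-Y_1$ to $-Y_0$. This gives a definite
two-handle cobordism $V$ ending at $Y_0$ such that $V\cup W$ is built from
two-handles alone, and we conclude in the same way.

In general, choose a handle decomposition of $W$ with no zero-handles or
four-handles, ordered by index, and let $k$ be the number of one-handles. Since
$H_1(W,Y_0;\qq)=0$, there are $k$ two-handles whose boundaries form a basis of
the rational one-chains of $(W,Y_0)$. Let $W_1$ be formed from the one-handles
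and these $k$ two-handles, and let $N$ be its outgoing end. Then
$H_*(W_1,Y_0;\qq)=0$, and by duality $H_*(W_1,N;\qq)=0$. So $N$ is a rational
homology sphere, and $W=W_1\cup_NW_2$ with both pieces definite. As $W_1$ has no
three-handles and $W_2$ has no one-handles, both are good. Hence so is $W$.
\pfend

\section{Four-manifolds with definite intersection form}
\label{sec:bounding}

Throughout this section $X$ is a negative-definite four-manifold whose boundary
$Y$ is a rational homology sphere. We make no assumption on $H_1(X;\zz)$.

\begin{proposition}
\label{prop:inequality}
Inequality (\ref{eqn:main}) holds for every $\fs\in\spinc(X)$.
\end{proposition}

\proof
We first arrange that $b_1(X)=0$; homology in this paragraph is rational.
Suppose that an embedded circle $\gamma$ is nonzero in $H_1(X)$. Let $X_0$ be
the complement of a tubular neighbourhood of $\gamma$, and let
$X'=X_0\cup(D^2\times S^2)$ be the result of surgery, so that
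$b_1(X')=b_1(X)-1$. Since $H_1(Y)=0$, the circle is also nonzero in $H_1(X,Y)$.
By duality the map $H_3(X)\to H_3(X,X_0)\cong\qq$, given by intersection with
$\gamma$, is onto. Also $\qq\cong H_2(X',X_0)\to H_1(X_0)$ is injective, its
image being spanned by $\gamma$. As $H_2(X,X_0)=H_3(X',X_0)=0$, the sequences of
the two pairs give isomorphisms
$$H_2(X)\cong H_2(X_0)\cong H_2(X'),$$
which preserve intersection numbers. The structure $\fs|_{X_0}$ extends over
$X'$ because $H^3(X',X_0;\zz)=0$, and the Chern class of the extension agrees
with $c_1(\fs)$ on $H_2(X_0)$. So the surgery preserves definiteness and changes
neither side of (\ref{eqn:main}). Repeating it, we may assume $b_1(X)=0$.

Removing a ball from $X$ now leaves a definite cobordism $W$ from $S^3$ to $Y$
with $\chi(W)=b_2(X)=-\sigma(W)$. Put $\ft=\fs|_Y$. The integral chain maps of
(F2), for any one set of choices, induce maps
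$$G^\infty\colon HF^\infty(S^3;\zz)\to HF^\infty(Y,\ft;\zz),\qquad
G^+\colon HF^+(S^3;\zz)\to HF^+(Y,\ft;\zz)$$
of degree $D=(c_1(\fs)^2+b_2(X))/4$. By (F1), $G^\infty$ is multiplication by
$mU^j$ for some integers $m$ and $j$. Both $HF^\infty$ groups are free abelian,
so the reduction of $G^\infty$ modulo 2 is $F^\infty_{W,\fs}$. This is nonzero
by Proposition \ref{prop:good}. Hence $m$ is odd, and in particular $m\ne0$.

Choose $y\in HF^\infty(Y,\ft;\zz)$ of degree $d(Y,\ft)$ such that $\pi(y)$ has
infinite order. Then $my=G^\infty(x)$ for some $x$ of degree $d(Y,\ft)-D$, and
$$G^+(\pi(x))=m\,\pi(y)\ne0.$$
So $\pi(x)$ is a nonzero element of $HF^+(S^3;\zz)$, which forces
$d(Y,\ft)-D\ge0$.
\pfend

To state the theorem of Owens and Strle we recall their notation. Write
$\calh=H^2(Y;\zz)$, and let $\calt\subset\calh$ consist of the restrictions of
torsion classes on $X$. Let $\cals$ be the group $H^2(X;\zz)$ modulo torsion
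classes and classes coming from $H^2(X,Y;\zz)$. Once origins are chosen in
$\spinc(X)$ and $\spinc(Y)$, an element $\alpha\in\cals$ is a set of \spinc\
structures on $X$. Their restrictions to $Y$ make up one coset
$\rho(\alpha)\in\calh/\calt$. Set
$$sq(\alpha)=\max_{\fs\in\alpha}c_1(\fs)^2,\qquad
d_\rho(\alpha)=\min_{\ft\in\rho(\alpha)}d(Y,\ft).$$
The maximum exists because the intersection form is negative definite.

\begin{theorem}[{\cite[Theorem 2.2]{ows}}]
\label{thm:main}
For any negative-definite four-manifold $X$ with boundary a rational homology
sphere $Y$, and any $\alpha\in\cals$,
$$sq(\alpha)+b_2(X)\le4d_\rho(\alpha).$$
\end{theorem}

\begin{remark}
Here $d$ is the original correction term, defined over $\zz$, although
invariance and composition of cobordism maps have been used only modulo 2. The
result also holds for the correction term defined over $\ff$: use
$F^\infty_{W,\fs}$ in place of $G^\infty$ in the proof of Proposition
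\ref{prop:inequality}.
\end{remark}

\proof
Choose $\fs\in\alpha$ with $c_1(\fs)^2=sq(\alpha)$, and $\ft\in\rho(\alpha)$
with $d(Y,\ft)=d_\rho(\alpha)$. By the definition of $\calt$ there is a torsion
class $\tau\in H^2(X;\zz)$ such that $\fs+\tau$ restricts to $\ft$. The classes
$c_1(\fs+\tau)=c_1(\fs)+2\tau$ and $c_1(\fs)$ agree rationally, so they have the
same square. Apply Proposition \ref{prop:inequality} to $\fs+\tau$.
\pfend

\end{document}
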